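# A SHORT PROOF OF CONSISTENCY FOR MIXTURES OF SYMMETRIC DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

Hunter, Wang and Hettmansperger proved that a minimum distance estimator of the weights and locations in an identifiable mixture of $k$ translates of an unknown symmetric distribution is strongly consistent. Their theorem puts no bound on the locations, and much of their proof is spent on locations that may escape to infinity. We give a short proof in which escape never has to be excluded separately. When the distance is small, the locations nearly solve a linear system, and identifiability forces that system to have exactly one solution. The argument covers every $k$ and every $L_p$-distance, $1\le p\le\infty$. For finite $p$ it needs a moment of order $1/p$ in place of a first moment. We also give a short derivation of the identifiable parameter sets for two and three components.

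**1. Introduction.** Suppose that a sample is drawn from $G_0(x-\mu^0)$, where $G_0$ is symmetric about zero. One may estimate $\mu^0$ by the shift $\mu$ that brings the distribution of $X-\mu$ closest to that of $\mu-X$. With empirical distribution functions and $L_2$-distance, this gives essentially the estimator of Hodges and Lehmann [6], as observed in [8]. The population version of the distance is

$$\|G_0(\cdot-x_1)-G_0(\cdot-x_2)\|,\qquad x_1=\mu^0-\mu,\quad x_2=\mu-\mu^0 .$$

Two translates of $G_0$ can nearly cancel only if they nearly coincide. The condition $x_1=x_2$ is a linear equation whose only solution is $\mu^0$, so a small distance forces $\mu$ to be near $\mu^0$.

This article shows that the same reasoning proves the main estimation result of Hunter, Wang and Hettmansperger [8], their Theorem 3, which concerns mixtures of $k$ translates. There are now $2k^2$ terms to cancel, and we do not know which of them will coincide. It turns out that we need not know. Whatever the pattern of coincidences, it is described by linear equations in the locations, and identifiability leaves these equations only finitely many solutions. A consistent linear system with finitely many solutions has exactly one, and its approximate solutions converge to that one.

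Section 2 describes the model and the identifiability condition. Section 3 defines the estimator and states the consistency theorem, and Section 4 compares our argument with the original. The identifiability proofs are in Appendix A and the consistency proofs in Appendix B. Theorems 1–3 and A.1 are numbered as in [8], but no result of [8] is assumed. A reader interested only in consistency needs rule (2), the first paragraph of the proof of Theorem 1, and Appendix B.

**2. The model and identifiability.** We use the same letter for a finite signed measure $\nu$ on $\mathbb R$ and for its right-continuous distribution function. We write $\nu^-$ for its reflection in the origin, $\star$ for convolution and $\delta_x$ for the unit mass at $x$. Let $\mathcal S$ be the set of probability distributions $G$ with $G=G^-$. A distribution is *symmetric* if one of its translates lies in $\mathcal S$.

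For a probability vector $\lambda\in\mathbb R^k$ and any $\mu\in\mathbb R^k$, put $\Delta(\lambda,\mu)=\sum_j\lambda_j\delta_{\mu_j}$. Let $\Omega_k$ be the set of such pairs $\theta=(\lambda,\mu)$ with $\mu_1<\cdots<\mu_k$. The model, in which $k$ is known, is

$$F=G\star\Delta(\theta),\qquad \theta\in\Omega_k,\quad G\in\mathcal S. \tag{1}$$

This model was introduced in [8] and, independently for $k=2$, by Bordes, Mottelet and Vandekerkhove [3]. The estimator of [3] and the Fourier estimator of Butucea and Vandekerkhove [4] are analyzed for two components over compact parameter sets. Balabdaoui [1] studies the existence and limiting distribution of the estimator of [8]. Balabdaoui and Butucea [2] obtain identifiability for all $k$ when the component density is a Pólya frequency function. See [11] for a survey. We know of no proof of the consistency theorem of [8] in its full generality other than the original one.

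DEFINITION 1. A distribution $F$ is *$k$-identifiable* if it has exactly one representation (1). The set $\Omega_k^*$ consists of those $\theta\in\Omega_k$ for which $G\star\Delta(\theta)$ is $k$-identifiable for every $G\in\mathcal S$.

We shall use the following cancellation rule. If $\nu$ is a nonzero finite signed measure and $\sigma$ is a finitely supported signed measure, then

$$\nu\star\sigma=0\quad\Longrightarrow\quad\sigma=0. \tag{2}$$

Indeed, the Fourier transform of $\nu$ is continuous and is nonzero on some interval. The transform of $\sigma$ vanishes on that interval and is entire, so it vanishes everywhere.

Call two finitely supported probability distributions $P$ and $Q$ *partners* if $P\star Q^-=P^-\star Q$. Each is always its own partner. The next three results are due to [8]; the two-component case also appears in [3].

THEOREM 1. *A point $\theta\in\Omega_k$ lies in $\Omega_k^*$ if and only if $P=\Delta(\theta)$ has $k$ atoms and has no partner with at most $k$ atoms other than itself.*

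THEOREM 2. *For $\theta\in\Omega_2$ and $G\in\mathcal S$, the mixture $G\star\Delta(\theta)$ is $2$-identifiable if and only if $\lambda_1\notin\{0,\frac12,1\}$. In particular, this condition defines $\Omega_2^*$.*

The exact description of $\Omega_3^*$ is Theorem A.1. It has the following consequence.

COROLLARY 1. *A point of $\Omega_3$ with positive weights lies in $\Omega_3^*$ whenever the ratio of its larger gap $\mu_{j+1}-\mu_j$ to its smaller gap is not $1$, $2$ or $3$.*

**3. Estimation.** Let $X_1,X_2,\ldots$ be independent with distribution $F_0=G_0\star\Delta(\theta^0)$, where $G_0\in\mathcal S$ and $\theta^0=(\lambda^0,\mu^0)\in\Omega_k$. Let $\hat F_n$ be the empirical distribution of the first $n$ observations. Fix $1\le p\le\infty$, and let $\|\cdot\|_p$ be the $L_p$-norm of a distribution function with respect to Lebesgue measure. Writing $Q=\Delta(\theta)$, define

$$d(\theta)=\|F_0\star Q^--F_0^-\star Q\|_p,\qquad d_n(\theta)=\|\hat F_n\star Q^--\hat F_n^-\star Q\|_p .$$

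Note that $d(\theta^0)=0$. The estimator of [8] minimizes $d_n$ over all of $\Omega_k$. To avoid any question of attainment, we allow any $\hat\theta_n\in\Omega_k$ with

$$d_n(\hat\theta_n)\le\inf_{\Omega_k}d_n+\eta_n, \tag{3}$$

where $\eta_n\ge0$ and $\eta_n\to0$. Our moment condition is

$$p=\infty\qquad\text{or}\qquad\int|z|^{1/p}\,dG_0(z)<\infty. \tag{4}$$

As in [8], consistency has a probabilistic part and a deterministic part.

LEMMA 1. *Under (3) and (4), $d(\hat\theta_n)\to0$ almost surely.*

LEMMA 2. *If $\theta^0\in\Omega_k^*$, then every sequence $\theta^n\in\Omega_k$ with $d(\theta^n)\to0$ converges to $\theta^0$.*

Applying Lemma 2 to each sample path on which the conclusion of Lemma 1 holds, we obtain the main result.

THEOREM 3. *Let $k\ge1$, $1\le p\le\infty$ and $\theta^0\in\Omega_k^*$, and assume (4). Then every estimator satisfying (3) converges to $\theta^0$ almost surely.*

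A finite first moment implies (4), so this contains Theorem 3 of [8]. For $p>1$ it also covers Cauchy components.

**4. Discussion.** The difficulty of Theorem 3 lies in Lemma 2. The proof in [8] introduces an exponentially weighted version of $d$ and shows that it is uniformly continuous. It then treats the case in which some location stays bounded. When all locations diverge, it recenters at one of them and assembles a forbidden partner from two distant groups of atoms. The case $p=\infty$ requires adjustments.

Our proof needs no auxiliary functional, no division into bounded and divergent cases, and no new partner built from distant groups. Boundedness of the locations comes together with their convergence, from the injectivity of a matrix. An example shows why identifiability is the right hypothesis for this. If $\Delta(\theta^0)=\frac12(\delta_{-1}+\delta_1)$, then $d$ vanishes at $\frac12(\delta_{-u}+\delta_u)$ for every $u>0$. As $u\to\infty$, the linear system reduces to $\mu_1+\mu_2=0$, and the locations escape along its line of solutions.

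Several ingredients are borrowed. Rule (2), the proof of Theorem 1, the division into two lemmas and the device of recentering before taking a limit all come from [8]. Grouping atoms that merge is routine for parametric mixtures; see, for example, [5]. The fact that approximate solutions of a linear system lie near exact ones is the elementary case of Hoffman's bound [7]. The convergence $\|\hat F_n-F_0\|_p\to0$ for finite $p$ is an instance of Mourier's strong law [9], although we prove it directly. In Appendix A, the comparison of extreme atoms follows [8], and the use of reversed polynomials is familiar from the theory of homometric sets [10]. What we believe to be new is the passage from merging atoms to a linear system with finitely many solutions. We do not revisit the conditional result on asymptotic normality in [8].

## APPENDIX A: IDENTIFIABILITY PROOFS

PROOF OF THEOREM 1. Let $\theta\in\Omega_k^*$. No weight is zero, for otherwise its location could be moved slightly without changing $P$. Let $Q$ be a partner of $P$ with at most $k$ atoms. Adding zero weights if necessary, we may write $Q=\Delta(\theta')$ with $\theta'\in\Omega_k$. Both $P^-\star Q$ and $P^-\star P$ lie in $\mathcal S$, and

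$$(P^-\star Q)\star P=(P^-\star P)\star Q .$$

These are two representations of a $k$-identifiable mixture, so $Q=P$.

Conversely, suppose that $P$ has the stated properties and that $G\star P=G'\star Q$, where $G,G'\in\mathcal S$ and $Q=\Delta(\theta')$ with $\theta'\in\Omega_k$. Then $G\star P\star Q^-=G'\star Q\star Q^-$ lies in $\mathcal S$, so $G\star(P\star Q^--P^-\star Q)=0$. By (2), $Q$ is a partner of $P$, and hence $Q=P$. Since $P$ has $k$ atoms, $\theta'=\theta$. Finally, $(G-G')\star P=0$ gives $G=G'$ by (2). $\square$

The rest of this appendix is not needed for Theorem 3. We begin with three observations.

First, partnership is preserved when the same affine map $x\mapsto ux+v$, $u\ne0$, is applied to both distributions.

Second, $P$ has a symmetric partner if and only if $P$ is symmetric. If $P$ is symmetric about $m$, then $\delta_m$ is a partner. If $S\star\delta_m$ is a partner with $S\in\mathcal S$, then (2) gives $P\star\delta_{-m}=P^-\star\delta_m$. In particular, every partner of an asymmetric distribution has at least two atoms.

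Third, let $P$ have extreme atoms $x_0$ and $x_0+L$. Define its *generating function* and the reversal of that function by

$$f(z)=\sum_x\frac{P\{x\}}{P\{x_0\}}z^{x-x_0},\qquad f^*(z)=z^Lf(1/z),\qquad z>0.$$

Let $g$ be the generating function of $Q$. The smallest atoms of $P\star Q^-$ and $P^-\star Q$ agree exactly when $P$ and $Q$ have the same midrange. Since distinct real powers of $z$ are linearly independent, $P$ and $Q$ are partners if and only if they have the same midrange and

$$fg^*=f^*g. \tag{A.1}$$

Thus distinct partners have $f\ne g$. The constant terms in (A.1) show that the highest terms of $f$ and $g$ have the same coefficient, which we call $c$.

PROOF OF THEOREM 2. If $\lambda_1\in\{0,\frac12,1\}$, the mixture is symmetric. It then has infinitely many representations with one zero weight. Otherwise $P=\Delta(\theta)$ is asymmetric and $f=1+cz^L$ with $c\neq1$. A partner with at most two atoms has $g=1+cz^{L'}$, and

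$$0=fg^*-f^*g=(1-c^2)(z^{L'}-z^L).$$

Hence $g=f$, and Theorem 1 applies. $\square$

For $0<c<1$ and $s=\sqrt{1+c}$, set

$$\begin{aligned}
f_1&=1+(1+c)z+cz^2, & f_2&=1+(1-c^2)z^2+cz^3,\\
f_3&=1+sz+cz^2, & f_4&=1+(1-c)sz^3+cz^4 .
\end{aligned}$$

Call a distribution *exceptional* if some invertible affine image of it has one of these generating functions. With $r=1/c$, these are the families (A.3), (A.2), (A.5) and (A.4) of [8], together with their reflections.

THEOREM A.1. *A point $\theta\in\Omega_3$ lies in $\Omega_3^*$ if and only if $P=\Delta(\theta)$ has three atoms and is neither symmetric nor exceptional.*

PROOF. If $f=gh$ with $h=h^*$, then (A.1) holds. The factorizations

$$f_1=(1+cz)(1+z),\qquad f_2=(1+cz)(1-cz+z^2),\qquad f_4=f_3\cdot(1-sz+z^2)$$

therefore give each exceptional distribution a second partner with at most three atoms. A symmetric distribution has a point mass as a partner. By Theorem 1, the conditions are necessary.

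For sufficiency, let $P$ be asymmetric with three atoms, and let $Q\ne P$ be a partner with two or three atoms. Then $Q$ is asymmetric too. We must show that $P$ is exceptional. Write

$$f=1+bz^\alpha+cz^{\alpha+\beta},\qquad f^*=c+bz^\beta+z^{\alpha+\beta},$$

with $b,c,\alpha,\beta>0$. All coefficients are positive, so no terms cancel within either side of (A.1).

CASE A. *$Q$ has two atoms.* Reflect and rescale so that $\alpha\ge\beta$ and $g=1+cz$. Here $c\ne1$, and (A.1) reads

$$(1+bz^\alpha+cz^{\alpha+\beta})(c+z)=(c+bz^\beta+z^{\alpha+\beta})(1+cz).$$

If $\beta>1$, the coefficients of $z$ give $1=c^2$. If $\beta<1$, the coefficient of $z^\beta$ is $0$ or $bc$ on the left and $b$ on the right. Both are impossible, so $\beta=1$.

The right side now contains $z^2$, which forces $\alpha\in\{1,2\}$. If $\alpha=1$, the coefficients of $z$ give $1+bc=b+c^2$, so $b=1+c$. Thus $f=f_1$, after a reflection if $c>1$. If $\alpha=2$, they give $1=b+c^2$, so $c<1$ and $f=f_2$.

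CASE B. *$Q$ has three atoms.* Write $g=1+b'z^{\alpha'}+cz^{\alpha'+\beta'}$. We show that both distributions are exceptional, so we may interchange them and reflect to arrange that $\alpha+\beta\ge\alpha'+\beta'$ and $\alpha\ge\beta$. Now (A.1) reads

$$(1+bz^\alpha+cz^{\alpha+\beta})(c+b'z^{\beta'}+z^{\alpha'+\beta'})=(c+bz^\beta+z^{\alpha+\beta})(1+b'z^{\alpha'}+cz^{\alpha'+\beta'}).$$

The least positive exponent is $\min(\alpha,\beta')=\min(\beta,\alpha')$, which we rescale to be $1$. The coefficients of $z$ give

$$bc\,I\{\alpha=1\}+b'I\{\beta'=1\}=b\,I\{\beta=1\}+b'c\,I\{\alpha'=1\}. \tag{A.2}$$

We eliminate three possibilities in turn.

- If $\alpha=1$, all four gaps equal $1$ and $(b-b')(1-c)=0$. Then $f=g$ or $P$ is symmetric. Hence $\alpha>1=\beta'$.
- If $\beta>1$, then $\alpha'=1$, and (A.2) gives $c=1$. Then $Q$ is symmetric. Hence $\beta=1$.
- If $\alpha'>1$, then (A.2) gives $b=b'$, and $f\neq g$ gives $\alpha'<\alpha$. Then $z^{\alpha'}$ occurs on the right side only. Hence $\alpha'=1$.

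Equation (A.2) now says that $b=b'(1-c)$, so $c<1$. The right side contains $z^3$, which forces $\alpha\in\{2,3\}$. The coefficients of $z^2$ give

$$1+bc\,I\{\alpha=2\}=c^2+bb'.$$

For $\alpha=2$ this becomes $(b'+1)(b'-1-c)=0$, so $(f,g)=(f_2,f_1)$. For $\alpha=3$ it becomes $(b')^2=1+c$, so $(f,g)=(f_4,f_3)$. $\square$

Corollary 1 follows because a symmetric or exceptional distribution on three points has gap ratio $1$, $2$ or $3$.

## APPENDIX B: CONSISTENCY PROOFS

PROOF OF LEMMA 1. Put $\varepsilon_n=\|\hat F_n-F_0\|_p$. Reflection does not change the distance between two distributions, and convolution with a probability distribution does not increase it. Thus $d\le d_n+2\varepsilon_n$ and $d_n\le d+2\varepsilon_n$ throughout $\Omega_k$. Since $d(\theta^0)=0$,

$$d(\hat\theta_n)\le d_n(\theta^0)+\eta_n+2\varepsilon_n\le\eta_n+4\varepsilon_n .$$

It remains to show that $\varepsilon_n\to0$ almost surely. For $p=\infty$ this is the Glivenko–Cantelli theorem. For finite $p$, let $h_x(t)=I\{x\le t\}-I\{0\le t\}$, so that $\hat F_n-F_0=n^{-1}\sum_ih_{X_i}-\mathrm Eh_{X_1}$. On $\{|t|>M\}$, the $L_p$-norm of $h_x$ is $(|x|-M)_+^{1/p}$. Minkowski's inequality gives

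$$\varepsilon_n\le(2M)^{1/p}\|\hat F_n-F_0\|_\infty+\frac1n\sum_{i=1}^n(|X_i|-M)_+^{1/p}+\mathrm E(|X_1|-M)_+^{1/p}.$$

By the Glivenko–Cantelli theorem and the strong law, almost surely $\limsup\varepsilon_n\le2\mathrm E(|X_1|-M)_+^{1/p}$ for every positive integer $M$. By (4), this bound tends to zero as $M\to\infty$. $\square$

PROOF OF LEMMA 2. Let $P=\Delta(\theta^0)$ and $Q=\Delta(\lambda,\mu)$. List the $2k^2$ terms of

$$P\star Q^--P^-\star Q=\sum_{a,b=1}^k\lambda_a^0\lambda_b\bigl(\delta_{\mu_a^0-\mu_b}-\delta_{\mu_b-\mu_a^0}\bigr)=\sum_i w_i(\lambda)\,\delta_{x_i(\mu)} . \tag{B.1}$$

Each $w_i$ is linear and each $x_i$ is affine. Since $G_0=G_0^-$,

$$d(\lambda,\mu)=\Bigl\|\sum_iw_i(\lambda)\,G_0\bigl(\cdot-x_i(\mu)\bigr)\Bigr\|_p .$$

It suffices to show that every subsequence of $\theta^n=(\lambda^n,\mu^n)$ has a further subsequence converging to $\theta^0$. We may therefore assume that $\lambda^n\to\lambda^*$ and that, for all $i$ and $l$,

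$$x_i(\mu^n)-x_l(\mu^n)\to y_{il}\in[-\infty,\infty].$$

Write $i\sim l$ if $y_{il}=0$. This is an equivalence relation.

*Step 1: each class has total weight zero.* Fix $l$. The function

$$t\mapsto\sum_iw_i(\lambda^n)\,G_0\bigl(t+x_l(\mu^n)-x_i(\mu^n)\bigr)$$

has norm $d(\theta^n)\to0$. For all but countably many $t$, it converges to $\sum_iw_i(\lambda^*)G_0(t-y_{il})$, where $G_0(-\infty)=0$ and $G_0(\infty)=1$. This limit vanishes almost everywhere (by Fatou's lemma if $p$ is finite), and hence everywhere by right continuity. Its terms with infinite $y_{il}$ are constant in $t$. Thus the signed measure

$$G_0\star\sum_{i:\,|y_{il}|<\infty}w_i(\lambda^*)\,\delta_{y_{il}}$$

has a constant distribution function and is zero. We cancel $G_0$ by (2) and read off the mass at the origin, obtaining

$$\sum_{i\sim l}w_i(\lambda^*)=0. \tag{B.2}$$

*Step 2: the classes determine the locations.* Consider the linear system

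$$x_i(\mu)=x_l(\mu)\quad\text{for all }i\sim l,\qquad \mu\in\mathbb R^k, \tag{B.3}$$

and write it as $A\mu=v$. By the definition of $\sim$, we have $A\mu^n\to v$. The range of a matrix is closed, so (B.3) has a solution.

Let $\mu$ be any solution. In (B.1), evaluated at $(\lambda^*,\mu)$, the terms of each class sit at a common point and cancel by (B.2). Hence $\Delta(\lambda^*,\mu)$ is a partner of $P$ with at most $k$ atoms. By Theorem 1, it equals $P$, and $P$ has $k$ atoms. Therefore $\mu$ is a permutation of $\mu^0$.

The solution set of (B.3) is thus a nonempty finite affine subspace, that is, a single point $\mu^*$. So $A$ is injective and has a left inverse $B$, and

$$\mu^n=BA\mu^n\to Bv=\mu^* .$$

The coordinates of $\mu^*$ are nondecreasing, so $\mu^*=\mu^0$. Finally, $\Delta(\lambda^*,\mu^0)=P$ gives $\lambda^*=\lambda^0$. $\square$
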